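\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}

\newcommand{\Q}{{\mathbb Q}}
\newcommand{\J}{{\mathcal J}}
\newcommand{\bM}{{\mathbf M}}
\newcommand{\ta}{{\tilde\alpha}}
\newcommand{\tr}{{\tilde\rho}}
\DeclareMathOperator{\wt}{wt}
\DeclareMathOperator{\hgt}{ht}
\DeclareMathOperator{\Hilb}{Hilb}

\title[Labelled Catalan paths]{Labelled Catalan paths and\\
diagonally quasi-symmetric coinvariants}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study the quotient by the ideal of diagonally quasi-symmetric functions
in any number of sets of commuting and anticommuting variables. When the sets
are infinite, we give a monomial Hilbert basis indexed by labelled Catalan
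paths. For one commuting and one anticommuting set of $n$ variables, the same
paths give a basis, and the dimension is $\sum_b\binom{n-b}{b}C_{n-b}$. For any
number of sets of $n$ variables, we show that the Schur function $s_\lambda$
occurs in the Hilbert series exactly when $n\ge|\lambda|+\ell(\lambda)$. Its
multiplicity is $2s_\lambda(1^n)-s_\lambda(1^{n+1})$ when
$n\ge2|\lambda|-\lambda_1$, and this bound is sharp for every non-empty
$\lambda$. It follows that the Hilbert matrix conjectured by Aval, F.~Bergeron
and N.~Bergeron is incorrect for $n=6$, and that the Hilbert series is not
$h$-positive for $n=7$.
\end{abstract}

\maketitle

%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Introduction}

Quasi-symmetric functions, defined by Gessel~\cite{Ges}, have a coinvariant
theory in which the Catalan number $C_n=\frac1{n+1}\binom{2n}{n}$ plays the part
of $n!$. Aval and N.~Bergeron~\cite{AB} proved that Catalan paths index a
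monomial Hilbert basis of $\Q[[x_1,x_2,\ldots]]$ modulo the closed ideal
generated by the quasi-symmetric functions without constant term. With
F.~Bergeron~\cite{ABB}, they then showed that the quotient in $n$ variables has
dimension $C_n$. Nadeau, Spink and Tewari~\cite{NST} later recovered this from a
theory of quasi-symmetric divided differences.

For symmetric polynomials, the passage to several sets of variables has led to
deep results, such as those of Haiman~\cite{Hai} for two commuting sets and of
Rhoades and Wilson~\cite{RW} for one commuting and one anticommuting set. Much
less is known in the quasi-symmetric case. Aval, F.~Bergeron and
N.~Bergeron~\cite{ABB2} conjectured the bigraded Hilbert series for two
commuting sets. For two commuting sets again, Li~\cite{Li} described a Hilbert
basis in infinitely many variables by a recursive procedure, and confirmed the
conjecture in the bidegrees $(a,1)$. Aval and F.~Bergeron~\cite{AFB} showed that
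a single symmetric function gives the Hilbert series for any number of commuting
sets. They discussed its components of low degree, and they observed that it
expands positively in the complete homogeneous functions. The case of a single
anticommuting set was solved by N.~Bergeron, Chan, Soltani and
Zabrocki~\cite{BCSZ}, who proposed the study of several sets of both kinds. (The
Fuss--Catalan quotients of~\cite{Av,NST} come from a smaller ring of invariants.)

We work with all of these cases at once. Fix $r\ge1$ commuting \emph{letters}
and $p\ge0$ anticommuting letters, and call the first commuting letter $x$. For
each $i\ge1$, the \emph{site} $z_i$ is a copy of this alphabet. Let $P_n$ be the
ring of polynomials in the sites $z_1,\ldots,z_n$, and let $P$ be the ring of
formal power series in all the sites. The diagonally quasi-symmetric functions
without constant term generate ideals $\J_n\subset P_n$ and $\J\subset P$, and
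we set
\begin{equation}
  R=P\big/\,\overline{\J},\qquad R_n=P_n\big/\J_n .
\end{equation}

We turn a monomial into a lattice path starting at the origin by reading its
sites in order. Write $\mathsf N$ and $\mathsf E$ for north and east steps. The
factor of the monomial in a given site contributes the steps
\begin{equation}\label{path}
  x^a\longmapsto \mathsf E^a\,\mathsf N,\qquad\qquad
  x^au\longmapsto \mathsf E^a\,\mathsf E_u .
\end{equation}
Here $a\ge0$, the monomial $u\neq1$ is free of $x$, and $\mathsf E_u$ is an east
step carrying the label $u$. A monomial is \emph{Catalan} if its path never goes
below the diagonal.

\begin{thm}\label{main}
For all $r\ge1$ and $p\ge0$, the Catalan monomials form a Hilbert basis of $R$.
\end{thm}

The case $(r,p)=(1,0)$ is the main theorem of~\cite{AB}. That paper also treats
a family of ideals $\J^{(e)}$, for which the diagonal is lowered by $e$ units.
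We extend this as well, in Corollary~\ref{Hbasis}.

With finitely many sites the Catalan monomials can be dependent. To control
this, we give $x$ the \emph{weight} $1$ and every other letter the weight $2$.

\begin{thm}\label{finite}
The Catalan monomials of $P_n$ span $R_n$, and those of weight at most $n$ are
linearly independent in $R_n$. If $(r,p)=(1,1)$, then the Catalan monomials form
a basis of $R_n$, and
\begin{equation}\label{superdim}
  \dim R_n=\sum_{0\le b\le n/2}\binom{n-b}{b}\,C_{n-b},
\end{equation}
where the term of index $b$ is the dimension in anticommuting degree $b$.
\end{thm}

The numbers~\eqref{superdim} are $1,3,9,31,113,\ldots$ for $n=1,2,\ldots$\,. The
part of anticommuting degree zero gives the basis of~\cite{ABB}, and the part of
degree zero in $x$ gives the basis of ballot sequences of~\cite{BCSZ}.

The Hilbert series of $R_n$ is a sum of (hook) Schur functions $s_\lambda$, with
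multiplicities $m_\lambda(n)$ that do not depend on $r$ or $p$; see
Lemma~\ref{universal}.

\begin{thm}\label{schur}
Let $\lambda$ be a non-empty partition.
\begin{enumerate}
\item We have $m_\lambda(n)>0$ if and only if $n\ge|\lambda|+\ell(\lambda)$.
\item If $n\ge2|\lambda|-\lambda_1$, then
      $m_\lambda(n)=2s_\lambda(1^n)-s_\lambda(1^{n+1})$.
\item If $n=2|\lambda|-\lambda_1-1$, then
      $m_\lambda(n)>2s_\lambda(1^n)-s_\lambda(1^{n+1})$.
\end{enumerate}
\end{thm}

The expression in (2) is what one would get if $P_n$ were free over the
quasi-symmetric functions. The idea of describing the low degrees in this way is
due to Aval and F.~Bergeron~\cite{AFB}; the theorem gives, for each $\lambda$,
the exact point from which the description is valid. Parts (1) and (2) determine
$m_\lambda(n)$ for all $n$ when $\lambda$ is a hook or has the form $(a,2,1^b)$.
They determine the whole Hilbert series, for all $r$ and $p$, when $n\le7$. We
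do not find the value of $m_\lambda(n)$ when
$|\lambda|+\ell(\lambda)\le n<2|\lambda|-\lambda_1$.

Now take $(r,p)=(2,0)$, and let $D_n(a,b)$ be the dimension of $R_n$ in bidegree
$(a,b)$. In these coordinates, Conjecture~4.1 of~\cite{ABB2} says that
$D_n(a,b)$ is $0$ for $a+b\ge n$, that it is $C_{n-1}$ for $a+b=n-1$, and that
\begin{equation}\label{conj}
  D_n(a,b)=\sum_{a'\le a,\ b'\le b}D_{n-1}(a',b')
  \qquad\text{for } a+b<n-1 .
\end{equation}

\begin{cor}\label{false}
The first two assertions of this conjecture hold for all $n\ge1$. Moreover, if
$a+b+\min(a,b)\le n$, then
\begin{equation}\label{bideg}
  D_n(a,b)=2\binom{n+a-1}{a}\binom{n+b-1}{b}-\binom{n+a}{a}\binom{n+b}{b}.
\end{equation}
The recursion~\eqref{conj} is false: we have $D_6(2,2)=98$, while the right hand
side of~\eqref{conj} is $103$. Also, the symmetric function
$\sum_\lambda m_\lambda(7)s_\lambda$ is not $h$-positive, so the positivity
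observed in~\cite{AFB} does not persist.
\end{cor}

Our proofs use no Gr\"obner basis. We construct a basis of the whole of $P_n$
out of products of a Catalan monomial and a monomial quasi-symmetric polynomial.
For one letter, products of this kind serve as a spanning set in~\cite{ABB}. We
make them independent by bounding the length of the second factor by the final
height of the path. The induction uses the numerator of the trimming operator
of~\cite{NST}.

Section~2 fixes the notation, and Section~3 constructs this basis.
Theorems~\ref{main} and~\ref{finite} are deduced in Section~4. In Section~5 we
prove the first two parts of Theorem~\ref{schur} and Corollary~\ref{false}. The
last part of Theorem~\ref{schur} is proved in Section~6.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Basic definitions}

Let $A$ be the tensor product of the polynomial ring over $\Q$ in the commuting
letters and the exterior algebra in the anticommuting letters. Its monomials are
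written with the letters in a fixed order, and $A^+$ is the span of the
monomials other than $1$. For $u\in A$, we write $u(z_i)$ for the copy of $u$ in
the site $z_i$; if $y$ is a letter we also write $y_i$. Copies of anticommuting
letters anticommute with one another, whatever their sites. Our rings are graded
by the \emph{multidegree}, which records the degree in each letter, and
therefore by total degree and by weight. All our ideals have multihomogeneous
generators, so they are two-sided.

A \emph{generalized composition} is a sequence $\ta=(\ta_1,\ldots,\ta_n)$ of
monomials of $A$. It encodes the monomial $Z^\ta=\ta_1(z_1)\cdots\ta_n(z_n)$. A
\emph{composition} $\beta=(\beta_1,\ldots,\beta_k)$ is such a sequence with no
part equal to $1$, and $\ell(\beta)=k$ is its length. The weight $\wt$ of a
sequence is the sum of the weights of its parts. We put
$$M_\beta=\sum_{i_1<\cdots<i_k}\beta_1(z_{i_1})\cdots\beta_k(z_{i_k}),
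  \qquad M_\emptyset=1 .$$
The $M_\beta$ form a basis of the space $Q$ of \emph{diagonally quasi-symmetric
functions}; see~\cite{ABB2,AFB,FLP}. We omit the word ``diagonally'' from now
on. Let $Q^+$ be the span of the $M_\beta$ with $\beta\ne\emptyset$. Setting
$z_i=0$ for $i>n$ maps $Q$ onto a subspace $Q_n$ of $P_n$, which has the basis
$\{M_\beta(z_1,\ldots,z_n):\ell(\beta)\le n\}$. The ideals $\J$ and $\J_n$ are
generated by $Q^+$ and by its image.

For $1\le i\le n$, define a ring morphism $\rho_i\colon P_n\to P_{n-1}$ by
$$\rho_if=f(z_1,\ldots,z_{i-1},0,z_i,\ldots,z_{n-1}).$$
For one letter, the next criterion and its proof are in~\cite[Section~2]{NST}.

\begin{lem}\label{criterion}
Let $1\le k\le n$. A polynomial $f\in P_n$ belongs to $Q_k\otimes P_{n-k}$ if
and only if $\rho_1f=\cdots=\rho_kf$.
\end{lem}

\begin{proof}
The coefficient of $Z^\ta$ in $\rho_if$ is the coefficient in $f$ of the
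sequence obtained from $\ta$ by inserting a part $1$ in position $i$. Thus
$\rho_if=\rho_{i+1}f$ means that the coefficients of $f$ do not change when a
pair $(1,u)$ in positions $i,i+1$ is replaced by $(u,1)$. Two sequences are
connected by such exchanges with $i<k$ exactly when they agree after position
$k$ and their first $k$ parts give the same composition once the $1$'s are
removed.
\end{proof}

In particular $Q_n$ is a ring for every $n$, and hence so is $Q$. If a list of
sites $w$ is followed by a list of sites $z$, then
\begin{equation}\label{coprod}
  M_\beta(w,z)=\sum_{\gamma\delta=\beta}M_\gamma(w)M_\delta(z),
\end{equation}
where $\gamma\delta$ is the concatenation. This coproduct makes $Q$ a connected
graded Hopf superalgebra.

Take symbols $\tau_u$, one for each monomial $u\ne1$ of $A$, which commute with
all the variables but not with each other. Put
$\tau_\beta=\tau_{\beta_1}\cdots\tau_{\beta_k}$ and
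$$\bM(z)=\sum_\beta M_\beta(z)\,\tau_\beta
  =\Big(1+\sum_uu(z_1)\tau_u\Big)\Big(1+\sum_uu(z_2)\tau_u\Big)\cdots.$$
Then~\eqref{coprod} reads $\bM(w,z)=\bM(w)\bM(z)$. Inverting the product factor
by factor gives $\bM(z)^{-1}=\sum_\beta\overline M_\beta(z)\tau_\beta$, where
$$\overline M_\beta=(-1)^k\sum_{i_1\ge\cdots\ge i_k}
   \beta_1(z_{i_1})\cdots\beta_k(z_{i_k}).$$
So $M_\beta\mapsto\overline M_\beta$ is the antipode of $Q$. Since $Q$ is
supercommutative, this map is an automorphism of the algebra $Q$.

For $e\ge0$, let $\J^{(e)}\subset P$ and $\J_n^{(e)}\subset P_n$ be the ideals
generated by the $\overline M_\beta$ with $\ell(\beta)>e$, and put
$$R^{(e)}=P\big/\,\overline{\J^{(e)}},\qquad R_n^{(e)}=P_n\big/\J_n^{(e)}.$$
The antipode preserves $Q^+$, so $\J^{(0)}=\J$ and $\J_n^{(0)}=\J_n$. For one
letter, the antipode sends a fundamental quasi-symmetric function of degree $d$
and length $k$ to one of length $d-k+1$, up to sign~\cite{MR}. In that case our
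ideals are therefore those of~\cite{AB}.

Closures are taken for coefficientwise convergence, with $\Q$ discrete. A set of
monomials is a \emph{Hilbert basis} of $R^{(e)}$ if each class contains exactly
one series supported on that set.

\begin{definition}
Given $e\ge0$, the \emph{height} of the point $(X,Y)$ is $e+Y-X$. We call $\ta$
and $Z^\ta$ \emph{$e$-Catalan} if every point of the path~\eqref{path} has
non-negative height. We write $\hgt_e(\ta)$ for the height of the last point.
\end{definition}

For example, $(1,1,x,1,xy^2,\theta)$ has the path
$\mathsf N\,\mathsf N\,\mathsf E\mathsf N\,\mathsf N\,
\mathsf E\mathsf E_{y^2}\,\mathsf E_\theta$. It is $0$-Catalan, with final
height $0$. Appending parts equal to $1$ only adds north steps, so being
$e$-Catalan is a property of the monomial, whatever the number of sites.

Suppose that $\ta$ has $n$ parts, that its degree in $x$ is $a$, and that its
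path has $b$ labelled steps. The path has $n-b$ north steps and $a+b$ east
steps, so
\begin{equation}\label{height}
  \hgt_e(\ta)=n+e-a-2b\ \ge\ n+e-\wt(\ta).
\end{equation}
Equality holds when every label is a single letter.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{The generators $G_{\ta,\beta}$}

We place $e$ auxiliary sites $w=(w_1,\ldots,w_e)$ in front of
$z=(z_1,\ldots,z_n)$, and work in the ring
$$N_n^{(e)}=Q_e\otimes P_n$$
of polynomials in $(w,z)$ that are quasi-symmetric in $w$. Thus $N_n^{(0)}=P_n$.
By~\eqref{coprod}, this ring contains the elements
\begin{equation}
  G_{\ta,\beta}=Z^\ta\,M_\beta(w,z),
\end{equation}
where $\ta$ has $n$ parts and $Z^\ta$ involves the sites $z$ only. We call the
pair $(\ta,\beta)$ \emph{$e$-admissible} if $\ta$ is $e$-Catalan and
$\ell(\beta)\le\hgt_e(\ta)$.

Let $n\ge1$, and write $z'=(z_2,\ldots,z_n)$. By treating $z_1$ as one more
auxiliary site, we view $N_{n-1}^{(e+1)}$ as a subring of $N_n^{(e)}$. Since
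$Q_1=A$, the two rings are equal when $e=0$. When $e\ge1$, we write
$w'=(w_1,\ldots,w_{e-1})$ and define, for $f=f(w;z)\in N_n^{(e)}$,
\begin{equation}
  Tf=f(w',0\,;\,z_1,z')-f(w',z_1\,;\,0,z').
\end{equation}
We take $N_n^{(e-1)}$ in the sites $(w';z)$ and $N_{n-1}^{(e-1)}$ in the sites
$(w';z')$. The elements of $N_n^{(e-1)}$ that vanish at $z_1=0$ form the space
\begin{equation}\label{K}
  K=x_1N_n^{(e-1)}\ \oplus\ \bigoplus_u u(z_1)\,N_{n-1}^{(e-1)},
\end{equation}
where $u\ne1$ runs over the monomials of $A$ that are free of $x$.

\begin{lem}\label{T}
Let $n,e\ge1$. The operator $T$ maps $N_n^{(e)}$ into $K$, and its kernel is
$N_{n-1}^{(e+1)}$. If $\ta_1\ne1$, then
\begin{equation}\label{TG}
  T\,G_{\ta,\beta}=Z^\ta\,M_\beta(w',z).
\end{equation}
\end{lem}

\begin{proof}
For $g\in P_n$ we have
$$T\big(M_\gamma(w)g(z)\big)=M_\gamma(w')\,g(z)-M_\gamma(w',z_1)\,g(0,z').$$
This is quasi-symmetric in $w'$ by~\eqref{coprod}, and it vanishes at $z_1=0$.
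On the list of $e+n$ sites, $T$ is $\rho_e-\rho_{e+1}$, so Lemma~\ref{criterion}
gives the kernel. Finally, if $\ta_1\neq1$, then the second substitution in $T$
kills $Z^\ta$, and the first one gives~\eqref{TG}.
\end{proof}

\begin{lem}\label{basis}
The elements $G_{\ta,\beta}$ indexed by the $e$-admissible pairs form a linear
basis of $N_n^{(e)}$.
\end{lem}

\begin{proof}
We use induction on $n$ and, for fixed $n$, on $e$. If $n=0$, the path is empty
and has height $e$. The elements are then the $M_\beta(w)$ with
$\ell(\beta)\le e$, which form a basis of $Q_e$.

Let $n\ge1$ and write $\ta=(\ta_1,\tr)$. Deleting the first step of the path
shows that the $e$-admissible pairs are of three kinds:
\begin{enumerate}
\item[(a)] $\ta_1=1$, and $(\tr,\beta)$ is $(e+1)$-admissible;
\item[(b)] $e\ge1$, $\ta_1=xv$ for a monomial $v$, and $((v,\tr),\beta)$ is
  $(e-1)$-admissible;
\item[(c)] $e\ge1$, $\ta_1=u\ne1$ is free of $x$, and $(\tr,\beta)$ is
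  $(e-1)$-admissible.
\end{enumerate}
By induction on $n$, the elements of kind (a) form a basis of $N_{n-1}^{(e+1)}$.
This settles the case $e=0$. If $e\ge1$, they form a basis of $\ker T$, and it
suffices to show that $T$ sends the elements of kinds (b) and (c) to a basis of
$K$.

By~\eqref{TG} and induction on $e$, the images of kind (b) form a basis of
$x_1N_n^{(e-1)}$. An image of kind (c) is
$$u(z_1)\,Z^\tr(z')\,M_\beta(w',z')
  \ +\ \text{terms of higher degree in the site } z_1 .$$
By induction on $n$, the displayed first terms form a basis of the second
summand of~\eqref{K}. In each total degree the space $K/x_1N_n^{(e-1)}$ is
finite dimensional, and it is graded by the degree in $z_1$. By triangularity,
the images of kind (c) form a basis of this quotient.
\end{proof}

The same induction gives a second spanning set, which will tell us where $R_n$
vanishes.

\begin{lem}\label{odd}
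Suppose that there is exactly one anticommuting letter $\theta$. For a monomial
$f$, put $\nu(f)=\deg f+\deg_\theta f$. Then $N_n^{(e)}$ is spanned by the
$G_{\ta,\beta}$, admissible or not, such that $\nu(Z^\ta)\le n+e$. In
particular, every monomial $f\in P_n$ with $\nu(f)>n$ lies in $\J_n$.
\end{lem}

\begin{proof}
Let $S$ be the span of these elements. We induct as before, the case $n=0$ being
clear. For $n\ge1$, induction on $n$ gives $N_{n-1}^{(e+1)}\subseteq S$. So we
may assume that $e\ge1$, and we must show that $T(S)=K$. Let
$K'=\sum_yy_1N_n^{(e-1)}$, where $y$ runs over the commuting letters. Then
$$K=K'+\theta_1N_{n-1}^{(e-1)}.$$

By induction on $e$, the space $K'$ is spanned by elements $y_1f\,M_\beta(w',z)$
with $f$ a monomial in $z$ and $\nu(f)\le n+e-1$. These lie in $T(S)$
by~\eqref{TG}.

By induction on $n$, the space $\theta_1N_{n-1}^{(e-1)}$ is spanned by elements
$\theta_1f\,M_\beta(w',z')$ with $f$ a monomial in $z'$ and $\nu(f)\le n+e-2$.
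Since $\theta_1^2=0$, such an element is congruent modulo $K'$ to
$\theta_1f\,M_\beta(w',z)$. The latter lies in $T(S)$, again by~\eqref{TG}.

For the last assertion, take $e=0$. The ideal $\J_n$ is homogeneous for $\nu$,
and we have just shown that $R_n$ is spanned by monomials with $\nu\le n$.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{It is Catalan in low weight}

We first remove the auxiliary sites. Let $I$ be the ideal of $N_n^{(e)}$
generated by the $M_\beta(w,z)$ with $\beta\ne\emptyset$. For $e=0$, which is
the only case needed for the results stated in the introduction, the next lemma
is a tautology.

\begin{lem}\label{quot}
The inclusion of $P_n$ in $N_n^{(e)}$ induces an isomorphism
$R_n^{(e)}\cong N_n^{(e)}/I$.
\end{lem}

\begin{proof}
We have $\bM(w,z)-1=\big(\bM(w)-\bM(z)^{-1}\big)\bM(z)$, and $\bM(z)$ is
invertible. Hence $I$ is also generated by the differences
$M_\beta(w)-\overline M_\beta(z)$. This shows that $N_n^{(e)}=P_n+I$. It also
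shows that $\J_n^{(e)}\subseteq I$, because $M_\beta(w)=0$ for $\ell(\beta)>e$.

The antipode induces an algebra morphism $Q_e\to R_n^{(e)}$ that sends
$M_\beta(w)$ to the class of $\overline M_\beta(z)$, for every $\beta$. Together
with the projection $P_n\to R_n^{(e)}$, it defines an algebra morphism
$N_n^{(e)}\to R_n^{(e)}$ that kills $I$. Therefore $I\cap P_n=\J_n^{(e)}$.
\end{proof}

\begin{cor}\label{low}
The $e$-Catalan monomials of $P_n$ span $R_n^{(e)}$. Those of weight at most
$n+e$ are linearly independent in $R_n^{(e)}$.
\end{cor}

\begin{proof}
By Lemma~\ref{basis} we have $N_n^{(e)}=C\oplus I'$, where $C$ is spanned by the
$e$-Catalan monomials and $I'$ by the admissible $G_{\ta,\beta}$ with
$\beta\ne\emptyset$. Since $I'\subseteq I$, the first assertion follows from
Lemma~\ref{quot}.

The ideal $I$ is spanned by the products $Z^\ta M_\gamma(w,z)M_\delta(w,z)$ in
which $\ta$ is $e$-Catalan and $\delta\ne\emptyset$. As $M_\gamma M_\delta\in
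Q^+$, it is spanned by the $G_{\ta,\beta}$ in which $\ta$ is $e$-Catalan and
$\beta\neq\emptyset$ has any length. If $\wt(\ta)+\wt(\beta)\le n+e$,
then~\eqref{height} gives
\begin{equation}\label{auto}
  \ell(\beta)\le\wt(\beta)\le n+e-\wt(\ta)\le\hgt_e(\ta),
\end{equation}
so the pair is admissible. Thus $I$ and $I'$ agree in all weights up to $n+e$.
\end{proof}

Theorem~\ref{main} is the case $e=0$ of the following statement.

\begin{cor}\label{Hbasis}
For every $e\ge0$, the $e$-Catalan monomials form a Hilbert basis of $R^{(e)}$.
\end{cor}

\begin{proof}
For $f\in P$, let $f_{n,c}\in P_n$ be the part of $f$ that has weight $c$ and
involves only the first $n$ sites. Each $f_{n,c}$ depends on finitely many
coefficients, and every coefficient is seen by some $f_{n,c}$. Hence $f$ lies in
$\overline{\J^{(e)}}$ if and only if $f_{n,c}\in\J_n^{(e)}$ for all $n$ and $c$.
It is enough to test $n\ge c$, since setting $z_{n+1}=0$ maps $\J_{n+1}^{(e)}$
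onto $\J_n^{(e)}$.

For $n\ge c$, Corollary~\ref{low} gives a unique combination $g^{n,c}$ of
$e$-Catalan monomials of weight $c$ such that $f_{n,c}-g^{n,c}\in\J_n^{(e)}$. By
uniqueness, $g^{n+1,c}$ becomes $g^{n,c}$ when $z_{n+1}=0$. These polynomials
are therefore the parts $g_{n,c}$ of a single series $g$. It is supported on
$e$-Catalan monomials, and it is the only such series congruent to $f$.
\end{proof}

Let $q_1,\ldots,q_r$ record the degrees in the commuting letters, with $q_1$ for
$x$. Let $t_1,\ldots,t_p$ record the degrees in the anticommuting letters. Then
$$H=\Hilb(A)=\frac{\prod_j(1+t_j)}{\prod_i(1-q_i)},\qquad
  \Hilb(Q)=\sum_{k\ge0}(H-1)^k=\frac1{2-H}.$$

\begin{cor}\label{series}
The series $\Hilb(R_n)$ and $2H^n-H^{n+1}$ agree in every multidegree of weight
at most $n$.
\end{cor}

\begin{proof}
By~\eqref{auto}, a pair $(\ta,\beta)$ of total weight at most $n$ is
$0$-admissible as soon as $\ta$ is Catalan. Lemma~\ref{basis} and
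Corollary~\ref{low} then show that $H^n$ and $\Hilb(R_n)\Hilb(Q)$ agree up to
weight $n$. We conclude by multiplying by $2-H$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{finite}]
The first assertion is Corollary~\ref{low} with $e=0$. Let $(r,p)=(1,1)$. The
only possible label is the anticommuting letter $\theta$, so~\eqref{height} is
an equality. Every Catalan monomial of $P_n$ thus has weight at most $n$, and
these monomials form a basis.

The path of a Catalan monomial of degree $b$ in $\theta$ has $n-b$ north steps
and $b$ labelled east steps, and it does not end with an unlabelled east step.
Complete it with unlabelled east steps until it reaches $(n-b,n-b)$. This is a
bijection onto the Dyck paths of semilength $n-b$ in which $b$ of the east steps
are marked. There are $\binom{n-b}{b}C_{n-b}$ of these.
\end{proof}

\begin{rem}
For $(r,p)=(1,1)$, Corollary~\ref{series} gives the whole bigraded Hilbert
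series. For $n\ge1$, the component of $R_n$ of degree $a$ in $x$ and $b$ in
$\theta$ has dimension
$$2\binom{n+a-1}{a}\binom nb-\binom{n+a}{a}\binom{n+1}{b}$$
if $a+2b\le n$, and it is zero otherwise.
\end{rem}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{It is Schur positive, but not $h$-positive}

Let $V$ be the span of the letters. The symmetric group $S_d$ permutes the
factors of $V^{\otimes d}$, with a sign each time two anticommuting letters are
exchanged. Let $[\lambda]$ be the irreducible $S_d$-module indexed by $\lambda$.
By Berele and Regev~\cite{BR}, the space
$S_\lambda V=[\lambda]\otimes_{S_d}V^{\otimes d}$ has the Hilbert series
\begin{equation}\label{hook}
  s_\lambda(q/t)=\sum_{\mu\subseteq\lambda}s_\mu(q)\,s_{\lambda'/\mu'}(t),
\end{equation}
where a prime denotes the conjugate partition. For $p=0$ and
$r\ge\ell(\lambda)$, this space is the irreducible $GL(V)$-module with character
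$s_\lambda(q)$. We refer to~\cite{Mac} for standard facts on Schur functions.

The next lemma is in~\cite{AFB} for $p=0$. Lentfer~\cite{Len} proved its
analogue for the coinvariants of finite groups. We include the short argument.

\begin{lem}\label{universal}
There are integers $m_\lambda(n)\ge0$, independent of $r$ and $p$, such that
$\Hilb(R_n)=\sum_\lambda m_\lambda(n)\,s_\lambda(q/t)$.
\end{lem}

\begin{proof}
Let $W$ be a vector space with basis $\epsilon_1,\ldots,\epsilon_n$. The
component of degree $d$ of $P_n$ is $W^{\otimes d}\otimes_{S_d}V^{\otimes d}$,
through the map
$$(\epsilon_{i_1}\otimes\cdots\otimes\epsilon_{i_d})\otimes
  (v_1\otimes\cdots\otimes v_d)\longmapsto v_1(z_{i_1})\cdots v_d(z_{i_d}).$$
Let $L$ be the $S_d$-submodule of $W^{\otimes d}$ generated by all the tensors
$$\epsilon_{j_1}\otimes\cdots\otimes\epsilon_{j_c}\otimes
  \sum_{i_1<\cdots<i_k}\epsilon_{i_1}^{\otimes a_1}\otimes\cdots\otimes
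  \epsilon_{i_k}^{\otimes a_k},$$
where $k\ge1$, the $a_i$ are positive, and $c+\sum a_i=d$. The image of
$L\otimes_{S_d}V^{\otimes d}$ is spanned by the products of degree $d$ of a
monomial and an $M_\beta$ with $\beta\neq\emptyset$. So the component of degree
$d$ of $R_n$ is $(W^{\otimes d}/L)\otimes_{S_d}V^{\otimes d}$. We take for
$m_\lambda(n)$ the multiplicity of $[\lambda]$ in $W^{\otimes d}/L$.
\end{proof}

We are thus free to choose $r$ and $p$ when we study $m_\lambda(n)$. The next
two lemmas are parts (1) and (2) of Theorem~\ref{schur}.

\begin{lem}\label{support}
We have $m_\lambda(n)>0$ if and only if $n\ge|\lambda|+\ell(\lambda)$.
\end{lem}

\begin{proof}
Write $\ell=\ell(\lambda)$. Suppose that $m_\lambda(n)>0$, and take $r\ge\ell$
and $p=1$. The partition $\mu=(\lambda_1-1,\ldots,\lambda_\ell-1)$ contributes
$s_\mu(q)\,t_1^\ell\ne0$ to~\eqref{hook}. So $R_n$ has a non-zero component of
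total degree $|\lambda|$ and of degree $\ell$ in the anticommuting letter.
Lemma~\ref{odd} gives $|\lambda|+\ell\le n$.

For the converse, take $r\ge\ell$ and $p=0$. By~\eqref{coprod}, there is a
$GL(V)$-equivariant surjection $R_{n'+n''}\to R_{n'}\otimes R_{n''}$ for all
$n'$ and $n''$. If $n\ge|\lambda|+\ell$, we set the surplus sites to zero and
obtain a surjection
$$R_n\longrightarrow R_{\lambda_1+1}\otimes\cdots\otimes R_{\lambda_\ell+1}.$$
The monomial $x_{a+1}^a$ is Catalan of weight $a$. It is therefore non-zero in
$R_{a+1}$, where it generates a copy of $S_{(a)}V$. Since $s_\lambda$ occurs in
$h_{\lambda_1}\cdots h_{\lambda_\ell}$, the module $S_\lambda V$ occurs in
$R_n$.
\end{proof}

For the rest of the paper we take $p=0$, and we put
$$\delta_\lambda(n)=m_\lambda(n)-2s_\lambda(1^n)+s_\lambda(1^{n+1}).$$
The Cauchy identity $H^n=\sum_\lambda s_\lambda(1^n)s_\lambda(q)$ gives
\begin{equation}\label{defect}
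  \Hilb(R_n)-H^n(2-H)=\sum_\lambda\delta_\lambda(n)\,s_\lambda(q).
\end{equation}

\begin{lem}\label{stable}
If $n\ge2|\lambda|-\lambda_1$, then $\delta_\lambda(n)=0$.
\end{lem}

\begin{proof}
Let $d=|\lambda|$, take $r\ge d$, and suppose that $\delta_\lambda(n)\ne0$. Let
$\kappa$ be the lexicographically largest partition of $d$ with
$\delta_\kappa(n)\ne0$. The monomial $q^\kappa$ has the coefficient
$\delta_\kappa(n)$ in~\eqref{defect}, and its weight is $2d-\kappa_1$.
Corollary~\ref{series} gives $n<2d-\kappa_1\le2d-\lambda_1$.
\end{proof}

Every partition with $|\lambda|+\ell(\lambda)\le7$ satisfies
$2|\lambda|-\lambda_1\le|\lambda|+\ell(\lambda)$. The two lemmas therefore give
the complete Hilbert series for $n\le7$. For example,
\begin{align*}
\Hilb(R_5)={}&1+4s_1+9s_2+5s_{11}+14s_3+10s_{21}+14s_4,\\[2pt]
\Hilb(R_6)={}&1+5s_1+14s_2+9s_{11}+28s_3+28s_{21}+5s_{111}\\
   &+42s_4+42s_{31}+14s_{22}+42s_5,\\[2pt]
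\Hilb(R_7)={}&1+6s_1+20s_2+14s_{11}+48s_3+56s_{21}+14s_{111}\\
   &+90s_4+126s_{31}+56s_{22}+42s_{211}\\
   &+132s_5+168s_{41}+84s_{32}+132s_6 .
\end{align*}

\begin{proof}[Proof of Corollary~\ref{false}]
By Lemma~\ref{support}, the space $R_n$ vanishes in degrees $n$ and higher, and
only $s_{(n-1)}$ occurs in degree $n-1$. By Lemma~\ref{stable}, its multiplicity
is $2\binom{2n-2}{n-1}-\binom{2n-1}{n-1}=C_{n-1}$. This proves the first two
assertions of the conjecture. Formula~\eqref{bideg} follows from
Corollary~\ref{series} and the symmetry between the two letters.

These results give
$$\big(D_5(a,b)\big)_{0\le a,b\le2}=
  \begin{pmatrix}1&4&9\\4&14&24\\9&24&14\end{pmatrix},$$
and the sum of the entries is $103$. On the other hand, \eqref{bideg} gives
$D_6(2,2)=2\cdot21^2-28^2=98$. Finally, the component of degree $5$ of
$\Hilb(R_7)$ is
\[
  132s_5+168s_{41}+84s_{32}=84\,h_3h_2+84\,h_4h_1-36\,h_5 . \qedhere
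\]
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{It is sharp}

It remains to prove part (3) of Theorem~\ref{schur}. Fix a non-empty partition
$\lambda$, and put
$$d=|\lambda|,\qquad k=\lambda_1,\qquad \ell=\ell(\lambda),\qquad n=2d-k-1 .$$
If $\ell=1$, then
$2s_\lambda(1^n)-s_\lambda(1^{n+1})=\binom{2d-2}{d}-\binom{2d-2}{d-1}$ is
negative, and there is nothing to prove. We assume from now on that $\ell\ge2$.
We take $r\ge d$ and name the letters $x=x^{(1)},x^{(2)},\ldots,x^{(r)}$.

Let $c_1\le\cdots\le c_k=\ell$ be the lengths of the columns of $\lambda$. Cut
$\{1,\ldots,d\}$ into consecutive blocks $B_1,\ldots,B_k$ of these sizes. A
position $j<d$ is \emph{inner} if $j$ and $j+1$ lie in the same block. There are
$d-k$ inner positions, and $d-1$ is one of them. For a sequence
$\mathbf i=(i_1,\ldots,i_d)$ with entries in $\{1,\ldots,n+1\}$, put
$$\Delta_{\mathbf i}=\prod_{b=1}^k
  \det\big(x^{(a)}_{i_j}\big)_{j\in B_b,\ 1\le a\le c_b}.$$
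We say that $\mathbf i$ is \emph{good at $j$} if $i_j<i_{j+1}$, or if
$i_j=i_{j+1}$ and $j$ is not inner. Otherwise it is \emph{bad at $j$}.

Since $(n+1)-d=d-k$, exactly one sequence is good everywhere and has $i_1\ge d$.
It starts at $d$, goes up by one at each inner position, and stays constant at
the other positions. Let $\Delta$ be the corresponding product. It is a highest
weight vector of multidegree $\lambda$, so it lies in the $S_\lambda V$-isotypic
component of $P_{n+1}$. The site $z_{n+1}$ appears only in the last row of the
last determinant, so $\Delta$ is a linear form in that site. Let
$\Delta'\in P_n$ be the coefficient of $x^{(\ell)}_{n+1}$ in $\Delta$.

\begin{lem}\label{Delta}
We have $\Delta\in\J_{n+1}$ and $\Delta'\notin\J_n$.
\end{lem}

\begin{proof}
Put $\Sigma_0=\Delta$. For $1\le j\le d$, let $\Sigma_j$ be the sum of the
$\Delta_{\mathbf i}$ over the sequences with $i_1<d$ that are bad at
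$1,\ldots,j-1$ and good at $j,\ldots,d-1$.

Let $0\le j<d$. In the sum $\Sigma_j+\Sigma_{j+1}$, the indices
$(i_{j+1},\ldots,i_d)$ run over all the choices that are good at
$j+1,\ldots,d-1$, independently of $(i_1,\ldots,i_j)$. For fixed letters
$v_{j+1},\ldots,v_d$, the sum of $v_{j+1}(z_{i_{j+1}})\cdots v_d(z_{i_d})$ over
these choices is quasi-symmetric of positive degree. Expanding the determinants,
we get $\Sigma_j+\Sigma_{j+1}\in\J_{n+1}$. Hence $\Delta\equiv\pm\Sigma_d$
modulo $\J_{n+1}$.

A sequence that contributes to $\Sigma_d$ satisfies
$d-1\ge i_1\ge\cdots\ge i_d\ge1$, so $i_j=i_{j+1}$ for some $j$. As the sequence
is bad at $j$, this position is inner, and one of the determinants has two equal
rows. Thus $\Sigma_d=0$ and $\Delta\in\J_{n+1}$.

The polynomial $\Delta'$ is obtained from $\Delta$ by deleting the last row and
column of the last determinant, so it is not zero. It has total degree $d-1$
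and involves only the sites $z_d,\ldots,z_n$. The path of any of its monomials
starts with $d-1$ north steps and has at most $d-1$ east steps. All its
monomials are therefore Catalan. Since $\ell\ge2$, their degree in $x$ is $k$,
and their weight is $2(d-1)-k=n-1$. Corollary~\ref{low} shows that
$\Delta'\notin\J_n$.
\end{proof}

The following corollary completes the proof of Theorem~\ref{schur}.

\begin{cor}
We have $\delta_\lambda(n)>0$.
\end{cor}

\begin{proof}
Choose a graded $GL(V)$-stable complement $U$ of $\J_n$ in $P_n$. The
multiplication map $\pi\colon U\otimes Q\to P_n$ is equivariant, and it is onto
by induction on the degree. By~\eqref{defect}, its kernel has the character
$$\frac{\Hilb(R_n)}{2-H}-H^n
  =\frac1{2-H}\sum_\kappa\delta_\kappa(n)\,s_\kappa .$$
By the Pieri rule, only the partitions $\kappa\subseteq\lambda$ contribute to
the coefficient of $s_\lambda$. Removing a box from a partition $\kappa$ lowers
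$2|\kappa|-\kappa_1$ by at least one. So Lemma~\ref{stable} gives
$\delta_\kappa(n)=0$ for all $\kappa\subsetneq\lambda$. It follows that
$\delta_\lambda(n)$ is the multiplicity of $S_\lambda V$ in $\ker\pi$. Suppose
that this multiplicity is zero.

Consider the equivariant map $\pi'\colon U\otimes A\otimes Q\to P_{n+1}$ given
by
$$f\otimes u\otimes M\longmapsto
  f(z_1,\ldots,z_n)\,u(z_{n+1})\,M(z_1,\ldots,z_{n+1}).$$
Its image is stable under multiplication by the variables of $z_{n+1}$, and it
maps onto $P_n$ when $z_{n+1}=0$. By induction on the degree, $\pi'$ is onto.
Hence $\J_{n+1}=\pi'(U\otimes A\otimes Q^+)$. By Lemma~\ref{Delta} and complete
reducibility, we can write
$$\Delta=\pi'(\xi_0)+\pi'(\xi_1),\qquad
  \xi_0\in U\otimes1\otimes Q^+,\quad \xi_1\in U\otimes A^+\otimes Q^+,$$
with $\xi_0$ and $\xi_1$ in the $S_\lambda V$-isotypic components.

Setting $z_{n+1}=0$ gives $\pi(\xi_0)=0$, and our assumption forces $\xi_0=0$.
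Thus $\Delta=\sum_uu(z_{n+1})\,g_u$, where $u\ne1$ runs over the monomials of
$A$ and each $g_u$ lies in $\J_{n+1}$. We now view both sides as polynomials in
$z_{n+1}$ over $P_n$ and compare the coefficients of $x^{(\ell)}_{n+1}$. This
gives
$$\Delta'=g_{x^{(\ell)}}\big|_{z_{n+1}=0}\ \in\ \J_n,$$
which contradicts Lemma~\ref{Delta}.
\end{proof}

\begin{rem}
The first multiplicity that Theorem~\ref{schur} does not determine is
$m_{33}(8)$. One cannot fill the gap simply by replacing the negative values of
$2s_\lambda(1^n)-s_\lambda(1^{n+1})$ by zero. For instance
$s_{44}(1^{11})/s_{44}(1^{10})=182/90>2$, and yet $m_{44}(10)>0$ by
Lemma~\ref{support}.
\end{rem}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\end{document}
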